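\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dBM}{{\rm d}_{\mathcal{BM}}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{\bf Minimal isodiametric quotient of convex bodies
\footnotetext{2020 Mathematics Subject Classification 52A20, 52A40.}}
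\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Makai conjectured in 1978 that every convex body has a linear image whose volume is at least that of the regular simplex of the same diameter. This was known in dimensions two and three. In this paper we deduce it in every dimension from the recent theorem that simplices maximize the isotropic constant. We also prove that the inequality is linearly stable in the Banach--Mazur distance, and we find the sharp first-order constant.
\end{abstract}

\section{Introduction and Notation}

Throughout the paper $n\ge2$, and a \emph{convex body} is a compact convex subset of $\R^n$ with interior points. The \emph{isodiametric quotient} of a convex body $K$ is $|K|/\diam(K)^n$. It is largest for the Euclidean ball, and it tends to zero when $K$ is flattened. As in Ball's reverse isoperimetric inequality \cite{Ba}, a lower bound is possible only after choosing the best position. We therefore consider the affine invariant
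$$\I(K)=\max_{T\in{\rm GL}(n)}\frac{|TK|}{\diam(TK)^n}.$$
Makai \cite{Ma} conjectured that it is minimized by the simplex $\De$, that is,
\begin{equation*}\tag{Makai's conjecture}
\I(K)\ge\I(\De)=\frac{\sqrt{n+1}}{n!\,2^{n/2}}.
\end{equation*}
The question is also known as the reverse isodiametric problem.

The planar case goes back to Behrend \cite{Be}, and the case $n=3$ is due to Aliev \cite{Al}. Gonz\'alez Merino and Schymura \cite{GS} settled the analogous problem for symmetric bodies, where the cross-polytope is extremal, by means of Barthe's theorem \cite{Bar}. For general bodies they used a Dvoretzky--Rogers argument and obtained the lower bound $e^{-n/2}/n!$, up to factors polynomial in $n$. This misses the conjecture by about $(e/2)^{n/2}$, and to our knowledge the conjecture has remained open for every $n\ge4$. A different conjecture of Makai, on the product $|K||(K-K)^\circ|$, was recently derived from the symmetric Mahler inequality by Lian and Xue \cite{LX}.

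We compare convex bodies by the \emph{Banach--Mazur distance}
$$\dBM(K,L)=\min\big\{\lambda\ge1:\ L'\subset K\subset\lambda L'+z\text{ for some affine image $L'$ of $L$ and some }z\big\}.$$
Our result is the following.

\begin{maintheorem}
Let $K\subset\R^n$ be a convex body and let $\de=\dBM(K,\De)-1$. Then
$$\I(K)\ge\frac{\sqrt{n+1}}{n!\,2^{n/2}}\,\big(1+c(n)\de\big),$$
where $c(n)>0$ depends only on $n$. In particular, Makai's conjecture holds in every dimension, with equality only for simplices. As $\de\to0$ one may replace $c(n)$ by $\frac n{n+1}-O(\de)$, and the constant $\frac n{n+1}$ is best possible.
\end{maintheorem}

The proof uses one deep external result. Let $\Cov(K)$ be the covariance matrix of a uniform random point of $K$. The \emph{isotropic constant} $L_K$ is the affine invariant defined by $L_K^{2n}=\det\Cov(K)/|K|^2$.

\begin{theoremA}[OpenAI \cite{OA}]
Every convex body $K\subset\R^n$ satisfies $L_K\le L_\De$, with equality only if $K$ is a simplex.
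\end{theoremA}

Theorem A is taken from a recent preprint and is not reproved here. Two statements below do not depend on it: the inequality $\I(K)\ge(L_\De/L_K)^n\,\I(\De)$, and Main theorem for small $\de$, including the sharp constant. The first rests on the observation that, among bodies with a given isotropic covariance, the regular simplex has the largest diameter. The corresponding fact for the circumradius is due to Kannan, Lov\'asz and Simonovits \cite{KLS}. An earlier reduction of a sharp inequality to the statement of Theorem A is Klartag's treatment of the non-symmetric Mahler conjecture \cite{Kl}.

The linear term cannot be expected to come from the isotropic constant, since cutting off a vertex of $\De$ at depth $t$ changes $L_K$ by only $O(t^n)$. For this term we follow Kim's proof that Hanner polytopes are strict local minimizers of the volume product \cite{Ki}. That proof develops the method of Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ}, which Kim and Reisner \cite{KR} applied to the simplex. The idea is to normalize the body against the model polytope and to select extremal points of the body near the faces of the model. One then expands the functional to first order in these points, with error $O(\de^2)$, and shows that convexity forces a gain of volume of order $\de$. In \cite{Ki} the relevant first-order term vanishes. Here it does not, but a suitable Euclidean structure makes it at most $\frac1{n+1}$ of the gain.

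Section \ref{sec:isotropic} contains the global estimate. In Section \ref{sec:construction} we normalize a body close to the simplex, and in Section \ref{sec:diameter} we compute the first-order change of its diameter. Section \ref{sec:distance} compares this change with the gain in volume and completes the proof.

\medskip
\noindent{\bf Notation.}\quad Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. Convex bodies will be placed in one of the $n$-dimensional spaces $H$, $H_0$ below.
\begin{enumerate}
\item $H=\{x\in\R^{n+1}:\sum x_i=1\}$ and $H_0=\{x\in\R^{n+1}:\sum x_i=0\}$.
\item $\De=\conv\{e_0,\dots,e_n\}\subset H$, so that $\diam(\De)=\sqrt2$ and $|\De|=\sqrt{n+1}/n!$.
\item $h_K$ : the support function of $K$.
\item $\E(K)$ : the ellipsoid of least volume containing $K$.
\end{enumerate}
We write $|A|$ for the volume of a set in its own dimension, $|x|$ for the Euclidean norm and $\|x\|_1$ for the $\ell_1$-norm. Traces and determinants of quadratic forms are taken on $H_0$. Constants in $O(\cdot)$ depend only on $n$. We use the elementary identities
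\begin{equation}\label{eq:simplex}
\sum_{i<j}(e_i-e_j)\otimes(e_i-e_j)=(n+1)\,{\rm Id},\qquad \Cov(\De)=\frac{\rm Id}{(n+1)(n+2)}\qquad\text{on }H_0.
\end{equation}

\section{General estimates in isotropic position}\label{sec:isotropic}

Writing $q(u)=|Tu|^2$ in the definition of $\I$, we get
\begin{equation}\label{eq:forms}
\I(K)=|K|\max\Big\{\sqrt{\det q}:\ q\text{ positive definite},\ q\le1\text{ on }K-K\Big\}=\frac{|B_2^n|\,|K|}{|\E(K-K)|}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $K$, $L$ be convex bodies.
\begin{enumerate}
\item[\rm(a)] If $u_1,\dots,u_N\in K-K$ and $B=\sum u_k\otimes u_k$ is invertible, then $\I(K)\le|K|(N/n)^{n/2}(\det B)^{-1/2}$.
\item[\rm(b)] $\I(\De)=2^{-n/2}|\De|$.
\item[\rm(c)] $\I(K)\le\dBM(K,L)^n\,\I(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the matrix of a form admissible in \eqref{eq:forms}. Then $\tr(QB)\le N$, and the eigenvalues of $QB$ are positive. Hence $\det Q\det B\le(N/n)^n$, which is (a). Applying (a) to the $n(n+1)/2$ edges of $\De$ and using \eqref{eq:simplex} gives $\I(\De)\le2^{-n/2}|\De|$. The choice $T={\rm Id}$ gives equality. Finally, if $L'\subset K\subset\lambda L'+z$, then $|TK|\le\lambda^n|TL'|$ and $\diam(TK)\ge\diam(TL')$ for every $T$. This proves (c).
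\end{proof}

The next lemma compares a marginal of $K$ with a marginal of $\De$. The argument by sign changes is standard; see \cite{KLS,Fr} for closely related estimates.

\begin{lemma}\label{lem:variance}
Let $K$ be a convex body with centroid at the origin, and let $\theta$ be a unit vector. Put
$$\alpha=h_K(\theta),\qquad\beta=h_K(-\theta),\qquad\gamma=\frac{\beta-\alpha}{n-1},\qquad\xi=(\alpha,-\beta,\gamma,\dots,\gamma)\in H_0.$$
Then $\ip{\Cov(K)\theta,\theta}\ge|\xi|^2/\big((n+1)(n+2)\big)$.
\end{lemma}

\begin{proof}
The Minkowski--Radon inequalities $\alpha\le n\beta$ and $\beta\le n\alpha$ give $-\beta\le\gamma\le\alpha$. Let $f$ be the density of $\ip{X,\theta}$ for $X$ uniform in $K$, and let $g$ be the density of $\ip{Y,\xi}$ for $Y$ uniform in $\De$. Both are supported on $[-\beta,\alpha]$, are continuous there, and have mean zero. By Brunn's theorem, $f^{1/(n-1)}$ is concave on this interval.

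Put $\varphi=f^{1/(n-1)}-g^{1/(n-1)}$, and suppose that $\gamma<\alpha$. The part of $\De$ on which $\ip{y,\xi}\ge\gamma$ is a cone with apex $e_0$ over the section at level $\gamma$. So $g(t)$ is a multiple of $(\alpha-t)^{n-1}$ on $[\gamma,\alpha]$. Thus $\varphi$ is concave on $[\gamma,\alpha]$ and $\varphi(\alpha)\ge0$. It follows that $\{\varphi<0\}\cap[\gamma,\alpha]$ is either empty or an interval containing $\gamma$. The same holds on $[-\beta,\gamma]$ when $-\beta<\gamma$.

Consequently $\{f<g\}$ is either empty, in which case $f=g$, or an interval with endpoints $s\le s'$. In the second case $(t-s)(t-s')(f(t)-g(t))\ge0$ for all $t$. Since $f$ and $g$ have the same mass and mean, in both cases
$$\int t^2f(t)\,dt\ge\int t^2g(t)\,dt=\frac{|\xi|^2}{(n+1)(n+2)},$$
where the last equality is \eqref{eq:simplex}.
\end{proof}

\begin{proposition}\label{prop:radius}
Let $K\subset H_0$ be a convex body with centroid at the origin and $\Cov(K)=\Cov(\De)$. Then for all $a,b\ge0$ the set $aK-bK$ lies in the centered ball of radius
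$$\rho(a,b)=\Big(a^2+b^2-\frac{(a-b)^2}{n+1}\Big)^{1/2}.$$
In particular, $\diam(K)\le\sqrt2=\diam(\De)$.
\end{proposition}

\begin{proof}
Fix a unit vector $\theta\in H_0$. By Lemma \ref{lem:variance} and \eqref{eq:simplex} we have $|\xi|\le1$. The orthogonal projection of $ae_0-be_1$ onto $H_0$ has length $\rho(a,b)$. Since $\xi\in H_0$,
$$h_{aK-bK}(\theta)=a\alpha+b\beta=\ip{\xi,ae_0-be_1}\le\rho(a,b).$$
The last claim is the case $a=b=1$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $K$ be a convex body and let $a,b\ge0$, not both zero. Then
$$\frac{|\E(aK-bK)|}{|K|}\le\Big(\frac{L_K}{L_\De}\Big)^n\,\frac{|\E(a\De-b\De)|}{|\De|}.$$
In particular, $\I(K)\ge(L_\De/L_K)^n\,\I(\De)$.
\end{theorem}

\begin{proof}
Both sides are affine invariants of $K$, so we may place $K$ as in Proposition \ref{prop:radius}. Then $|K|/|\De|=(L_\De/L_K)^n$, and $|\E(aK-bK)|\le\rho(a,b)^n|B_2^n|$.

Let $\De_0\subset H_0$ be the centered translate of $\De$. The ellipsoid $\E(a\De_0-b\De_0)$ is unique, hence invariant under permutations of the coordinates. These act irreducibly on $H_0$, so the ellipsoid is a centered ball. It contains the projection of $ae_0-be_1$, and therefore its radius is at least $\rho(a,b)$. This proves the first claim. The second is the case $a=b=1$ together with \eqref{eq:forms}.
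\end{proof}

\begin{remark}[{\it Plan for the proof of Main theorem}]
Theorem \ref{thm:global} and Theorem A give Makai's conjecture and its equality case, and they show that the isotropic position already achieves the bound. They also show that simplices maximize $|\E(aK-bK)|/|K|$ for all $a,b$; the case $b=0$ is Barthe's theorem \cite{Bar}. By compactness, it remains to prove the linear estimate for bodies close to the simplex. We will attach to such a body a number $\sigma$, and show that to first order its volume gains at least $\sigma$ while its diameter costs at most $\sigma/(n+1)$.
\end{remark}

\section{Construction near the simplex}\label{sec:construction}

Let $K$ be a convex body with $\de=\dBM(K,\De)-1$ small. After an affine transformation we may assume that $K\subset H$ and that $\De$ is a simplex of largest volume in $K$. We keep this position through Theorem \ref{thm:local}.

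\begin{definition}\label{def:eta}
For $i\ne j$ in $\{0,\dots,n\}$ put
\begin{align*}
\eta_j&=\max_{x\in K}(-x_j),&\eta&=\sum_j\eta_j,&v&=\frac{|K|}{|\De|}-1,\\
U_i&=\{x\in K:x_i\ge1-16\eta\},&\eta_{ij}&=\max_{x\in U_i}(-x_j),&\sigma&=\sum_{i\ne j}\eta_{ij}.
\end{align*}
\end{definition}

Thus $\eta_{ij}$ measures how far $K$ reaches beyond the $j$-th facet near the $i$-th vertex. Since $e_i\in U_i$, we have $0\le\eta_{ij}\le\eta_j$, and so $\sigma\le n\eta$.

\begin{lemma}\label{lem:position}
Every $x\in K$ satisfies $x_i\le1$ for all $i$. Moreover,
$$\de\le\eta\le v\le(1+\de)^n-1.$$
\end{lemma}

\begin{proof}
Replacing the vertex $e_i$ of $\De$ by $x$ gives a simplex in $K$ of volume $|x_i||\De|$. Hence $x_i\le1$.

The simplex $\De'=\{x\in H:x_j\ge-\eta_j\ \forall j\}$ is a translate of $(1+\eta)\De$ and contains $K$, so $\de\le\eta$. The support functions of $K$ and $\De'$ agree at the facet normals of $\De$. By the monotonicity of mixed volumes (see \cite[Ch.\ 5]{Sc}),
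$$(1+\eta)|\De|=V(\De',\De,\dots,\De)=V(K,\De,\dots,\De)\le|K|.$$
Thus $\eta\le v$. Finally, if $S\subset K\subset(1+\de)S+z$ for a simplex $S$, then $|K|\le(1+\de)^n|S|\le(1+\de)^n|\De|$.
\end{proof}

From now on $\de$ is so small that $\eta\le1/100$. For $x\in K$, the negative coordinates sum to at least $-\eta$ and the positive ones to at most $1+\eta$. In particular,
\begin{equation}\label{eq:cap}
\|x\|_1\le1+2\eta\quad\text{for }x\in K,\qquad\|x-e_i\|_1\le34\eta\quad\text{for }x\in U_i.
\end{equation}

\begin{lemma}\label{lem:chords}
If $x,x'\in K$ and $|x-x'|^2\ge2-9\eta$, then $x\in U_i$ and $x'\in U_j$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $m=x_i$ and $m'=x'_j$ be the largest coordinates of $x$ and $x'$. Both are at most $1$. We have $|x|^2\le(1+\eta)m+\eta^2$, the same bound for $x'$ with $m'$, and $\ip{x,x'}\ge-2\eta$. Hence
$$2-9\eta\le(1+\eta)(m+m')+2\eta^2+4\eta\le m+m'+7\eta.$$
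So $m,m'\ge1-16\eta$, that is, $x\in U_i$ and $x'\in U_j$. If $i=j$, then \eqref{eq:cap} gives $|x-x'|\le68\eta<1$, contrary to the assumption.
\end{proof}

\section{Differential of the Diameter}\label{sec:diameter}

A quadratic form on $H_0$ can be prescribed freely on the edges of $\De$. We use this freedom to shorten each edge by the amount by which the nearby chords of $K$ can exceed it.

\begin{proposition}\label{prop:loss}
In the position of Section \ref{sec:construction},
$$\I(K)\ge2^{-n/2}|K|\Big(1-\frac\sigma{n+1}-O(\eta^2)\Big).$$
\end{proposition}

\begin{proof}
For $u\in H_0$ put
$$q(u)=\frac12|u|^2+\sum_{i<j}(\eta_{ij}+\eta_{ji})\,u_iu_j,\qquad\text{so that}\qquad q(e_i-e_j)=1-\eta_{ij}-\eta_{ji}.$$
Since $\eta_{ij}+\eta_{ji}\le\eta$, we have $|q(u)-\frac12|u|^2|\le\frac12\eta\|u\|_1^2$. In particular, $q$ is positive definite for small $\eta$. We claim that
\begin{equation}\label{eq:q}
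q\le1+O(\eta^2)\quad\text{on }K-K.
\end{equation}

Let $u=x-x'$ with $x,x'\in K$, and assume $q(u)\ge1$. By \eqref{eq:cap}, $\|u\|_1\le3$, so $|u|^2\ge2-9\eta$. Lemma \ref{lem:chords} gives $x\in U_i$ and $x'\in U_j$ with $i\ne j$. Hence $u=e_i-e_j+w$ with $|w|=O(\eta)$, and
$$q(u)=q(e_i-e_j)+\ip{e_i-e_j,w}+O(\eta^2).$$
By Lemma \ref{lem:position} and Definition \ref{def:eta},
$$\ip{e_i-e_j,w}=(x_i-1)+(x'_j-1)-x_j-x'_i\le\eta_{ij}+\eta_{ji}.$$
This proves \eqref{eq:q}.

Next, the first identity in \eqref{eq:simplex} gives
$$\tr q=\frac1{n+1}\sum_{i<j}q(e_i-e_j)=\frac n2-\frac\sigma{n+1}.$$
The matrix of $2q$ is ${\rm Id}+O(\eta)$, so $\det(2q)=1-\frac{2\sigma}{n+1}+O(\eta^2)$. Dividing $q$ by the right-hand side of \eqref{eq:q} and inserting it into \eqref{eq:forms} completes the proof.
\end{proof}

\section{Distance between a body $K$ and a simplex}\label{sec:distance}

The goal of this section is the local form of Main theorem. It does not use Theorem A.

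\begin{theorem}\label{thm:local}
If $\de=\dBM(K,\De)-1$ is small enough, then
$$\I(K)\ge\I(\De)\Big(1+\frac n{n+1}\,\de-O(\de^2)\Big).$$
\end{theorem}

We first bound from below the volume of $K$ outside $\De$.

\begin{proposition}\label{prop:gain}
In the position of Section \ref{sec:construction}, $v\ge\sigma-O(\eta^2)$.
\end{proposition}

\begin{proof}
Let $K_j=K\cap\{x_j\le0\}$. Each $K_j$ meets $\De$ in a null set. For $j\ne k$, the set $K_j\cap K_k$ lies in the part of $\De'$ where $x_j,x_k\in[-\eta,0]$, and this part has volume $O(\eta^2)$. Therefore
\begin{equation}\label{eq:sum}
v|\De|\ge\sum_j|K_j|-O(\eta^2).
\end{equation}

Fix $j$. Let $F=\De\cap\{x_j=0\}$, and let $\pi$ be the orthogonal projection of $H$ onto $\aff(F)$. Let $h$ be the height of $\De$. Then $|\De|=h|F|/n$, and a point $x\in H$ lies at distance $h|x_j|$ from $\aff(F)$.

For each $i\ne j$ choose a point $p_i\in U_i$ whose $j$-th coordinate is $-\eta_{ij}$, and put $F'=\conv\{\pi(p_i):i\ne j\}$. By \eqref{eq:cap}, $F'$ is an $(n-1)$-simplex whose vertices are within $O(\eta)$ of those of $F$. Hence
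$$|F'|=|F|+O(\eta),\qquad|F'\setminus F|=O(\eta).$$
Let $f$ be the affine function on $\aff(F)$ with $f(\pi(p_i))=\eta_{ij}$. Note that $0\le f\le\eta$ on $F'$.

If $y\in F\cap F'$, then $K$ contains both $y$ and the point of $\conv\{p_i\}$ that projects to $y$. The latter has $j$-th coordinate $-f(y)$, and the segment between the two points lies in $K_j$. Consequently
$$|K_j|\ge h\int_{F\cap F'}f\ge h\int_{F'}f-O(\eta^2)=\frac{h|F'|}n\sum_{i\ne j}\eta_{ij}-O(\eta^2)=|\De|\sum_{i\ne j}\eta_{ij}-O(\eta^2).$$
Summing over $j$ and using \eqref{eq:sum} finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:position}, the numbers $\eta$, $v$ and $\sigma$ are $O(\de)$. Lemma \ref{lem:basic}(b) and Propositions \ref{prop:loss}, \ref{prop:gain} give
$$\frac{\I(K)}{\I(\De)}\ge(1+v)\Big(1-\frac\sigma{n+1}-O(\de^2)\Big)\ge1+v-\frac\sigma{n+1}-O(\de^2)\ge1+\frac n{n+1}\,v-O(\de^2).$$
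It remains to recall that $v\ge\de$.
\end{proof}

\begin{example}[{\it The constant $\frac n{n+1}$ is sharp}]\label{ex:sharp}
For small $t>0$ let $p=e_0+t(e_1-e_2)$ and $K_t=\conv(\De\cup\{p\})$. The point $p$ lies beyond only the facet $\{x_2=0\}$, so $|K_t|=(1+t)|\De|$.

Apply Lemma \ref{lem:basic}(a) to the edges of $\De$, with $e_0-e_2$ replaced by $p-e_2$. Since $|p-e_2|^2=2+2t+2t^2$, the matrix $B$ equals $(n+1){\rm Id}+O(t)$ and has trace $n(n+1)+2t+2t^2$. Thus $\det B=(n+1)^n\big(1+\frac{2t}{n+1}+O(t^2)\big)$, and
\begin{equation}\label{eq:example}
\I(K_t)\le\I(\De)\Big(1+\frac n{n+1}\,t+O(t^2)\Big).
\end{equation}

We now show that $\de=\dBM(K_t,\De)-1$ equals $t+O(t^2)$. The inclusion $K_t\subset\{x_2\ge-t,\ x_k\ge0\ \forall k\ne2\}$ gives $\de\le t$. For the other direction, take a simplex $S$ with $S\subset K_t\subset S'=(1+\de)S+z$. Every point of $K_t$, in particular every $e_i$, is within $O(t)$ of $S$. So $S$ has a vertex $s_i$ whose $i$-th coordinate is at least $1-O(t)$. Since $s_i\in K_t$, this gives $s_i=e_i+O(t)$.

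Let $f_0,\dots,f_n$ be the barycentric coordinates with respect to $S$. Then $S'=\{f_j\ge-\varepsilon_j\ \forall j\}$ for some $\varepsilon_j\ge0$ with $\sum\varepsilon_j=\de$. For $x=e_0+O(t)$, the identity $x=\sum f_i(x)s_i$ yields
$$f_j(x)=x_j-(s_0)_j+O(t^2),\qquad j=1,2.$$
Hence
$$\de\ge-f_1(e_0)-f_2(p)=t+(s_0)_1+(s_0)_2+O(t^2)\ge t-O(t^2),$$
because $x_1+x_2\ge0$ on $K_t$. Together with \eqref{eq:example}, this shows that Theorem \ref{thm:local} is an equality for $K_t$ up to $O(\de^2)$.
\end{example}

\begin{proof}[\bf Proof of Main theorem]
The value of $\I(\De)$ is given by Lemma \ref{lem:basic}(b). The assertions for $\de\to0$ are Theorem \ref{thm:local} and Example \ref{ex:sharp}. In particular, there is $\de_0=\de_0(n)>0$ such that $\I(K)\ge\I(\De)(1+\de/2)$ whenever $\de\le\de_0$.

By John's theorem and the Blaschke selection theorem, the affine classes of convex bodies form a compact space under the metric $\log\dBM$. On this space $\de$ is bounded, and $\I$ is continuous by Lemma \ref{lem:basic}(c). The compact subset $\{\de\ge\de_0\}$ contains no simplex. At each of its points, Theorem \ref{thm:global} and Theorem A give
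$$\I(K)\ge(L_\De/L_K)^n\,\I(\De)>\I(\De).$$
So $\big(\I(K)/\I(\De)-1\big)/\de$ has a positive lower bound on this subset. We take for $c(n)$ the smaller of that bound and $1/2$.
\end{proof}

\end{document}
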